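\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{question}{Question}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{{\mathcal S}^{n\times n}}
\newcommand{\HH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Exceptional sets in the strong comparison principle for singular solutions of nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{}
A singular solution satisfies its equation only outside an exceptional set, and before using the maximum principle one has to know whether that set can be ignored. By a classical theorem of Bony \cite{Bo}, sets of Lebesgue measure zero can be ignored for functions in $W^{2,p}$, $p>n$. For less regular functions a single point may matter. Caffarelli, Li and Nirenberg \cite{CLN1} found a weak one-sided condition on the function under which a point can be ignored. Here we determine all the sets which can be ignored under their condition.

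Let $\Omega\subset\R^n$ be open, bounded and connected, and let $\Sn$ be the space of real symmetric matrices. We write $F[u]$ for $F(x,u,\nabla u,\nabla^2u)$. As in \cite{CLN1}, ellipticity means
\begin{equation}
F\in C^1(\Omega\times\R\times\R^n\times\Sn),\qquad
\left(-\frac{\partial F}{\partial M_{ij}}\right)>0\ \ \mbox{everywhere},
\label{ell}
\end{equation}
with no uniformity required.

Let $E\subset\Omega$ be a nonempty compact set without interior points, and let $u\in C^2(\Omega\setminus E)$ and $v\in C^2(\Omega)$ satisfy
\begin{equation}
u>v\quad\mbox{and}\quad F[u]\ge F[v]\qquad\mbox{in}\ \Omega\setminus E.
\label{hyp}
\end{equation}
Extend $u$ to $E$ by its lower limit. The condition of \cite{CLN1}, at a point $x\in E$, is that for some $\bar r=\bar r(x)>0$,
\begin{equation}
\inf_{y\in B_r(x)\setminus E}(u(y)+V\cdot y)\ge\min_{y\in\partial B_r(x)}(u(y)+V\cdot y)
\quad\forall\ V\in\R^n,\ 0<r<\bar r.
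\label{sa}
\end{equation}
Theorem 1.1 of \cite{CLN1} says that when $E$ is one point, (\ref{ell})--(\ref{sa}) imply
\begin{equation}
\liminf_{x\notin E,\ \dist(x,E)\to0}(u-v)(x)>0.
\label{concl}
\end{equation}

Our description of the sets $E$ for which this remains true uses the Hessian measures $\mu_0[g],\dots,\mu_n[g]$ of a convex function $g:\R^n\to\R$. These are the nonnegative Radon measures determined by the Steiner formula
\begin{equation}
\big|\{x+tp\ |\ x\in K,\ p\in\partial g(x)\}\big|=\sum_{j=0}^n t^j\mu_j[g](K),
\qquad t>0,\ K\ \mbox{compact}.
\label{steiner}
\end{equation}
Here $|\cdot|$ is Lebesgue measure and $\partial g$ is the subdifferential. If $g\in C^2$, then $\mu_j[g]=\sigma_j(\nabla^2g)\,dx$, where $\sigma_j$ is the $j$-th elementary symmetric function of the eigenvalues and $\sigma_0=1$. If convex functions $g_i$ converge to $g$ locally uniformly, then $\mu_j[g_i]\to\mu_j[g]$ weakly. For these facts see \cite{CH1,CH2,TW}.

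\begin{definition}
For $1\le k\le n$, a set $E\subset\R^n$ is called $k$-null if $\mu_{n-k}[g](K)=0$ for every convex $g:\R^n\to\R$ and every compact $K\subset E$.
\end{definition}

\begin{thm}
For $n\ge1$, let $E\subset\Omega$ be a nonempty compact set without interior points. If $E$ is $1$-null, then (\ref{concl}) holds whenever $F,u,v$ satisfy (\ref{ell}), (\ref{hyp}), and (\ref{sa}) at each point of $E$. If $E$ is not $1$-null, there are such $F,u,v$ for which (\ref{concl}) fails.
\label{thm1}
\end{thm}

By Theorem \ref{thm4} below, (\ref{concl}) therefore holds if $E$ has zero length, and more generally if $E$ meets every $C^1$ curve in zero length. Among sets of finite length, it holds exactly for those which meet every $C^2$ curve in zero length. There is no restriction on the dimension of $E$:

\begin{exam}
Let $Z\subset\R$ be a compact set of measure zero and Hausdorff dimension one. Then $Z^n\subset\R^n$ has Hausdorff dimension $n$, and it is $1$-null. Indeed, each component of a $C^1$ curve $\gamma$ has zero derivative almost everywhere on $\gamma^{-1}(Z^n)$.
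\end{exam}

Theorem \ref{thm1} follows from the case $k=1$ of a result for viscosity supersolutions and arbitrary sets. Let $LSC(\Omega)$ be the set of lower semicontinuous $u:\Omega\to\R\cup\{+\infty\}$. A function $\varphi$ {\it touches} $u$ at $x$ if $\varphi$ is $C^2$ near $x$, $\varphi\le u$ near $x$, and $\varphi(x)=u(x)$. A differential inequality for $u$ holds in the viscosity sense on a set $A$ if, for every $x\in A$, it is satisfied at $x$ by every $\varphi$ which touches $u$ at $x$. We order the eigenvalues of $M\in\Sn$ increasingly, and put
$$
P_k(M):=\lambda_1(M)+\cdots+\lambda_k(M).
$$
Following \cite{CLN1}, $u$ is {\it $k$-superaffine} if $P_k(\nabla^2u)\le0$ in the viscosity sense. We need much less than this, and only at the points of $E$.

\begin{definition}
A function $u\in LSC(\Omega)$ has Property $S_k$ at $x$ if there is no pair consisting of a function $\varphi$ and an orthogonal projection $\Pi$ of rank $n-k+1$ such that $\varphi(y)+t|\Pi(y-x)|^2$ touches $u$ at $x$ for every $t>0$.
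\end{definition}

\begin{rem}
Property $S_k$ holds at $x$ if $P_k(\nabla^2u)\le C$ at $x$ in the viscosity sense, for a constant $C$ which may depend on $x$ in any way. This is because $P_k(M+2t\Pi)\to\infty$ as $t\to\infty$. Likewise, Property $S_n$ holds at $x$ if $a_{ij}\partial_{ij}u+b_i\partial_iu+cu\le C$ at $x$ in the viscosity sense, with $(a_{ij})$ positive definite.
\label{remS}
\end{rem}

\begin{thm}
For $1\le k\le n$ and any set $E\subset\Omega$, the following are equivalent.

\noindent (i) $E$ is $k$-null.

\noindent (ii) Let $F$ be continuous, let $f:\Omega\to\R$ be lower semicontinuous, and let $u\in LSC(\Omega)$ have Property $S_k$ at each point of $E$. If $F[u]\ge f$ in $\Omega\setminus E$ in the viscosity sense, then the same holds in $\Omega$.

\noindent (iii) Let $F$ satisfy (\ref{ell}), let $v\in C^2(\Omega)$, and let $u\in LSC(\Omega)$ have Property $S_k$ at each point of $E$. If $u\ge v$ in $\Omega$, and $F[u]\ge F[v]$ in $\Omega\setminus E$ in the viscosity sense, then either $u>v$ in $\Omega$ or $u\equiv v$.
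\label{thm2}
\end{thm}

The necessity of (i) is not caused by the weak assumptions on $u$. It can be seen with Lipschitz $k$-superaffine functions which are smooth off the exceptional set, and with the single operator $F(M)=\tr e^{-M}$, which satisfies (\ref{ell}).

\begin{thm}
For $1\le k\le n$, let $K\subset\Omega$ be a compact set which is not $k$-null. Then there are a quadratic polynomial $v$ and a Lipschitz function $u$, $k$-superaffine in $\Omega$ and $C^\infty$ in $\Omega\setminus K$, such that
$$
u>v\quad\mbox{and}\quad \tr e^{-\nabla^2u}>\tr e^{-\nabla^2v}\quad\mbox{in}\ \Omega\setminus K,
\qquad \min_K(u-v)=0.
$$
\label{thm3}
\end{thm}

This operator is not uniformly elliptic, and we do not answer the following

\begin{question}
For which sets does (iii) hold if $F$ is required to be uniformly elliptic?
\end{question}

\subsection{}
We turn to the geometry of $k$-null sets. A Borel set is $n$-null exactly when it has Lebesgue measure zero. For general $k$ we have the following, where $\HH^k$ is Hausdorff measure and $\Sigma$ denotes a $k$-dimensional submanifold of $\R^n$.

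\begin{thm}
For $1\le k\le n$, let $E\subset\R^n$ be a Borel set.

\noindent (a) If $\HH^k(E\cap\Sigma)=0$ for every $\Sigma$ of class $C^1$, i.e. if $E$ is purely $k$-unrectifiable, then $E$ is $k$-null.

\noindent (b) If $E$ is $k$-null, then $\HH^k(E\cap\Sigma)=0$ for every $\Sigma$ of class $C^2$.

\noindent (c) If $E$ has $\sigma$-finite $\HH^k$ measure, the converse of (b) holds.
\label{thm4}
\end{thm}

One might expect one of the two conditions in (a) and (b) to characterize $k$-null sets. Neither does, and neither smoothness class can be replaced by an intermediate H\"older class.

\begin{thm}
Let $1\le k<n$.

\noindent (a) There is a $k$-dimensional submanifold of $\R^n$, of class $C^{1,\alpha}$ for all $\alpha<1$, which is $k$-null.

\noindent (b) There is a compact set $K\subset\R^n$ which is not $k$-null, although $\HH^k(K\cap\Sigma)=0$ for every $\Sigma$ of class $C^{1,\alpha}$, $0<\alpha\le1$.
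\label{thm5}
\end{thm}

\begin{rem}
By Theorem \ref{thm4}(c), every compact subset of this $K$ with finite $\HH^k$ measure is $k$-null. Hence, for $k<n$, there is no family of $k$-dimensional submanifolds such that the compact $k$-null sets are those which meet each member in $\HH^k$ measure zero. This is why Theorems \ref{thm1} and \ref{thm2} are stated in terms of Hessian measures.
\end{rem}

\subsection{Earlier work}
The closest results are in the sequel \cite{CLN3} of Caffarelli, Li and Nirenberg. Theorem 1.2 there gives the conclusion of (ii) for sets of Lebesgue measure zero, when $u$ satisfies a uniformly elliptic linear inequality in all of $\Omega$. By Remark \ref{remS} this is contained in the case $k=n$ of Theorem \ref{thm2}. The plan of first removing the singular set and then applying a strong maximum principle for viscosity supersolutions also comes from \cite{CLN3}.

For a point or a smooth closed submanifold, \cite{CLN3} proves removability for ``lowerconical'' functions. At a point that condition is weaker than Property $S_1$; for instance, it holds wherever $u$ is differentiable. It is not sufficient for the sets considered here:

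\begin{exam}
Let $E\subset\Omega=(-1,2)$ be the ternary Cantor set, and let $c$ be the Cantor function, extended by $0$ and $1$. Let $u'(x)=c(x)-\frac12-\frac18(x-\frac12)$. Then $u\in C^1$ and $u''<0$ off $E$, but $u$ attains its minimum on $E$. So (\ref{concl}) fails with $F[u]=-u''$ and $v=\min u$.
\end{exam}

In Theorems 1.2 and 1.3 of \cite{CLN1}, a bound on $P_k(\nabla^2u)$ is assumed only off $E$. The sets there have $\HH^k(E)=0$, and are so small that the bound extends across them; see Harvey and Lawson \cite{HL} and Appendix F of \cite{CLN1}. After this extension Theorem \ref{thm2} applies. We do not study the extension problem itself. Chu \cite{Chu} recently used a removability result for countable sets, and announced a more general statement. Phan \cite{Ph} treats purely unrectifiable exceptional sets of gradients, rather than of points.

Our proof that (i) implies (ii) uses the contact sets of the Alexandrov--Bakelman--Pucci method, as in Jensen's lemma \cite{J}. Santilli \cite{S} obtained a related lower-dimensional statement for the normal bundle of a set of $\sigma$-finite measure whose mean curvature is bounded in the viscosity sense. The proof of Theorem \ref{thm3} combines an integration by parts of Chern--Levine--Nirenberg type \cite{ChLN} with a gluing modeled on that of Richberg \cite{Ri}. Theorem \ref{thm4} is a short consequence of known results, chiefly a theorem of Alberti \cite{A}; compare the description of Hessian measures on singular sets in \cite{CH1,CH2}. Submanifolds of the kind used in Theorem \ref{thm5}(a) go back to Kohn \cite{K}.

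In section 2 we prove Theorems \ref{thm1} and \ref{thm2}, assuming Theorem \ref{thm3}, which is proved in section 3. Sections 4 and 5 contain the proofs of Theorems \ref{thm4} and \ref{thm5}. Appendix A restates the definition of $k$-null sets in the form used in the proofs, and Appendix B recalls the strong maximum principle.

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

For a convex function $g:\R^n\to\R$, let
$$
e(y):=\min_{x\in\R^n}\Big(g(x)+\frac12|x-y|^2\Big),
$$
and let $J(y)=J_g(y)$ be the unique minimum point. We recall from \cite{M} that $e$ is convex and $C^1$, that $J$ and $\nabla e$ are $1$-Lipschitz, and that
\begin{equation}
\nabla e(y)=y-J(y),\qquad x=J(y)\iff y-x\in\partial g(x).
\label{prox}
\end{equation}
Thus, wherever $J$ is differentiable, $DJ$ is symmetric, $0\le DJ\le I$, and $e$ has a second order Taylor expansion with Hessian $I-DJ$. By Lemma \ref{lemA}, $E$ is $k$-null if and only if
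\begin{equation}
\rank DJ_g<k\quad\mbox{a.e. on}\ J_g^{-1}(K)
\label{rank}
\end{equation}
for every convex $g$ and every compact $K\subset E$.

\medskip

\noindent{\bf Proof of Theorem \ref{thm2}.}\ If (ii) holds, we apply it with $f=F[v]$ and obtain (iii) from Lemma \ref{lemB}. If (i) fails, then $E$ contains a compact set which is not $k$-null, and (iii) fails by Theorem \ref{thm3} and Remark \ref{remS}. It remains to show that (i) implies (ii).

Suppose that $\varphi$ touches $u$ at some point, say $0$, and that $F[\varphi](0)<f(0)$. After subtracting a small multiple of $|x|^2$ from $\varphi$, we find $\delta,r,\eta\in(0,1)$ such that $\overline B_r\subset\Omega$,
$$
w:=u-\varphi\ge\delta|x|^2\ \ \mbox{on}\ \overline B_r,\qquad w(0)=0,
$$
and
\begin{equation}
F(x,\varphi(x)+s,\nabla\varphi(x)+p,\nabla^2\varphi(x))<f(x)
\quad\mbox{for}\ |x|\le r,\ |s|,|p|\le\eta.
\label{strict}
\end{equation}

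Fix $0<\rho<\min\{\eta,\delta r\}$. For $|p|\le\rho$, let $m(p)\le0$ be the minimum of $w(x)-p\cdot x$ over $\overline B_r$, and let $K_p$ be the set where it is attained. If $x\in K_p$, then $\delta|x|^2\le w(x)\le\rho|x|$, so $|x|<r$ and $0\le w(x)\le\eta$. The function $\varphi(y)+w(x)+p\cdot(y-x)$ touches $u$ at $x$, and (\ref{strict}) forces $x\in E$. Hence
$$
K:=\bigcup_{|p|\le\rho}K_p\subset E.
$$
The set $K$ is compact, because $w$ is lower semicontinuous and $m$ is continuous.

Consider the convex function
$$
g(x):=\max_{|p|\le\rho}\,(m(p)+p\cdot x),\qquad x\in\R^n.
$$
We have $g\le w$ on $\overline B_r$. For $x\in K_p$ we have $g(x)=w(x)$ and $p\in\partial g(x)$, so $J(x+p)=x$ and $\nabla e(x+p)=p$ by (\ref{prox}). The set
$$
Y:=\{x+p\ |\ |p|\le\rho,\ x\in K_p\}\subset J^{-1}(K)
$$
is therefore mapped onto $\overline B_\rho$ by the Lipschitz map $\nabla e$, and cannot have measure zero. By (\ref{rank}), there is a point $y_0=x_0+p_0\in Y$, with $x_0\in K_{p_0}$, at which $J$ is differentiable and $A:=DJ(y_0)$ has rank at most $k-1$. Let $\Pi$ be an orthogonal projection of rank $n-k+1$ with $A\Pi=0$.

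Fix $t>0$. For small $\xi\in\R^n$ put $\zeta:=\xi+t\Pi\xi$. By the definition of $e$, and since $e(y_0)=g(x_0)+\frac12|p_0|^2$,
\begin{align*}
g(x_0+\xi)&\ge e(y_0+\zeta)-\tfrac12|p_0+t\Pi\xi|^2\\
&=g(x_0)+p_0\cdot\xi+\tfrac12\zeta\cdot(I-A)\zeta-\tfrac{t^2}2|\Pi\xi|^2+o(|\xi|^2)\\
&=g(x_0)+p_0\cdot\xi+\tfrac12\xi\cdot(I-A)\xi+t|\Pi\xi|^2+o(|\xi|^2).
\end{align*}
Now $I-A\ge0$, and $u\ge\varphi+g$ near $x_0$, with equality at $x_0$. It follows that
$$
\varphi(y)+w(x_0)+p_0\cdot(y-x_0)-|y-x_0|^2+t|\Pi(y-x_0)|^2
$$
touches $u$ at $x_0$ for every $t>0$. This contradicts Property $S_k$ at $x_0\in E$. \eop

\noindent{\bf Proof of Theorem \ref{thm1}.}\ Let $E$ be $1$-null. The extended function $u$ is in $LSC(\Omega)$, $u\ge v$, and $u\not\equiv v$. If Property $S_1$ failed at some $x\in E$, then, taking $t$ large, we would see that $u(y)-\nabla\varphi(x)\cdot y$ has a strict local minimum at $x$. This contradicts (\ref{sa}), whose left side is at most $u(x)+V\cdot x$. By (\ref{ell}), the differential inequality in (\ref{hyp}) holds in the viscosity sense. So $u>v$ in $\Omega$ by Theorem \ref{thm2}. The lower semicontinuous function $u-v$ then has a positive lower bound on a compact neighborhood of $E$, which gives (\ref{concl}).

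If $E$ is not $1$-null, take $u$ and $v$ from Theorem \ref{thm3}, with $k=1$ and $K=E$. The function $u$ is continuous and $1$-superaffine in $\Omega$, so it satisfies (\ref{sa}) by the minimum principle for such functions (Appendix D of \cite{CLN1}). Since $u=v$ at some point of $E$, and $E$ has no interior, (\ref{concl}) fails. \eop

\section{Proof of Theorem \ref{thm3}}

Fix a convex function $g$ such that $\mu:=\mu_{n-k}[g]$ satisfies $\mu(K)>0$. Choose $R>1$ with $\Omega\subset B_{R-1}$, and let $d(x):=\dist(x,K)$. We use $\|M\|$ for the operator norm of a matrix.

The first lemma produces functions of a fixed depth which are $k$-superaffine outside an arbitrarily small neighborhood of $K$. The second makes them uniformly Lipschitz, so that they have a limit. The third smooths the limit off $K$.

\begin{lem}
There is a constant $c>0$ with the following property. For every $0<\epsilon<\frac12$ there exists $w\in C_c^\infty(\R^n)$ such that $w\ge0$ outside $B_R$, $\min w\le-c$, and, in $B_R$,
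$$
\tfrac12(|x|^2-R^2)\le w\le0,\qquad P_k(\nabla^2w)\le1,\qquad
P_k(\nabla^2w)\le0\ \ \mbox{where}\ d\ge\epsilon.
$$
\label{lem31}
\end{lem}

\noindent{\bf Proof.}\ Fix $\chi\in C_c^\infty(B_R)$ with $\chi=1$ on $B_{R-1/2}$, and put $C_0:=1+\int\|\nabla^2\chi\|\,d\mu$. Given $\epsilon$, take $f\in C_c^\infty(\{d<\epsilon\})$ with $0\le f\le1$ and $f=1$ on $K$. Mollify $g$ and add a small multiple of $|x|^2$. By the weak continuity of Hessian measures, this gives a smooth $G$ with $\nabla^2G>0$ such that $\sigma:=\sigma_{n-k}(\nabla^2G)$ satisfies
$$
\int f\sigma\,dx\ge\frac12\mu(K),\qquad\int\|\nabla^2\chi\|\,\sigma\,dx\le C_0.
$$
Let
$$
T_{ij}:=\frac{\partial\sigma_{n-k+1}}{\partial M_{ij}}(\nabla^2G).
$$
This symmetric matrix is divergence free, $\partial_iT_{ij}=0$; see \cite{Re}. Its $i$-th eigenvalue is $\sigma_{n-k}$ of the eigenvalues of $\nabla^2G$ with the $i$-th one omitted. Hence $0<T\le\sigma I$ and $\tr T=k\sigma$. In any orthonormal basis the diagonal entries of $T/\sigma$ thus lie in $[0,1]$ and have sum $k$. Using an eigenbasis of $M$, we obtain
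\begin{equation}
\tr(TM)\ge\sigma P_k(M)\qquad\forall\ M\in\Sn.
\label{TP}
\end{equation}

Let $w\in C^\infty(\overline B_R)$ solve the linear problem
$$
T_{ij}\partial_{ij}w=\sigma f\ \ \mbox{in}\ B_R,\qquad w=0\ \ \mbox{on}\ \partial B_R.
$$
Then $P_k(\nabla^2w)\le f$ by (\ref{TP}), and $\frac12(|x|^2-R^2)\le w\le0$ by the maximum principle. Integrating by parts twice,
$$
\frac12\mu(K)\le\int\chi\,T_{ij}\partial_{ij}w\,dx=\int w\,T_{ij}\partial_{ij}\chi\,dx
\le kC_0\max_{\overline B_R}|w|.
$$
So we may take $c=\mu(K)/(2kC_0)$. By the Hopf Lemma, any smooth extension of $w$ is positive just outside $\overline B_R$. Multiplying by a cut-off function gives the required extension. \eop

Fix $r\in(R-1,R)$ with $R^2-r^2\le c$.

\begin{lem}
For every $0<\epsilon<1$ there exists $z\in C^\infty(\R^n)$ with $|\nabla z|\le R$ such that
\begin{equation}
\min_{\overline B_r}z\le-c+\epsilon,\qquad z\ge\tfrac12(|x|^2-R^2)-\epsilon\ \ \mbox{on}\ \overline B_r,
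\label{z1}
\end{equation}
\begin{equation}
P_k(\nabla^2z)<2\ \ \mbox{on}\ \overline B_r,\qquad
\lambda_1(\nabla^2z)<\epsilon\ \ \mbox{on}\ \overline B_r\cap\{d\ge\epsilon\}.
\label{z2}
\end{equation}
\label{lem32}
\end{lem}

\noindent{\bf Proof.}\ We use a smoothed inf-convolution. Take $w$ from Lemma \ref{lem31}, with $\epsilon/2$ in place of $\epsilon$, and let
$$
\omega(h):=R\big(\sqrt{|h|^2+\eta^2}-\eta\big).
$$
Then $|\nabla\omega|\le R$ and $0<\nabla^2\omega\le(R/\eta)I$. In particular $\nabla\omega$ is injective. Also $\lambda_1(\nabla^2\omega(h))=R\eta^2(|h|^2+\eta^2)^{-3/2}$. Fix $\eta>0$ so small that $R\eta<\epsilon/2$ and
\begin{equation}
\lambda_1(\nabla^2\omega(h))<\epsilon\qquad\mbox{for}\ |h|\ge\epsilon/2.
\label{om}
\end{equation}
Put
$$
\Psi(x,y):=w(y)+\omega(x-y),\qquad
z_N(x):=-\frac1N\log\int_{\R^n}e^{-N\Psi(x,y)}dy.
$$
Each $z_N$ is smooth, with $|\nabla z_N|\le R$. We show that $z=z_N$ works for large $N$.

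As $N\to\infty$, $z_N$ converges uniformly on $\overline B_r$ to $z_\infty(x):=\min_y\Psi(x,y)$. For $x\in\overline B_r$ all minimum points $y$ lie in $B_R$, because $\Psi(x,x)\le0<\Psi(x,y)$ when $|y|\ge R$. For $y\in B_R$,
$$
\Psi(x,y)\ge\tfrac12(|y|^2-R^2)+R|x-y|-R\eta\ge\tfrac12(|x|^2-R^2)-\epsilon/2.
$$
Moreover $z_\infty\le w$, and a minimum point of $w$ satisfies $|x|^2\le R^2-2c<r^2$. This gives (\ref{z1}) for large $N$.

Suppose that one of the inequalities (\ref{z2}) fails for $z_N$ at $x_N$, along a sequence $N\to\infty$. We may assume that $x_N\to x\in\overline B_r$. Let $\nu_N$ be the probability measure proportional to $e^{-N\Psi(x_N,y)}dy$, and let $Q_N\ge0$ be the covariance matrix of $\nabla\omega(x_N-y)$ under $\nu_N$. Differentiation gives
\begin{equation}
\nabla^2z_N(x_N)=\int\nabla^2\omega(x_N-y)\,d\nu_N(y)-NQ_N.
\label{H1}
\end{equation}
If we substitute $y=x+h$ in the integral defining $z_N$ before differentiating, the derivatives fall on $w$ instead. Dropping the covariance term, we get
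\begin{equation}
\nabla^2z_N(x_N)\le\int\nabla^2w(y)\,d\nu_N(y).
\label{H2}
\end{equation}
The functions $\Psi(x_N,\cdot)$ converge uniformly to $\Psi(x,\cdot)$, which grows linearly at infinity. Hence a subsequence of $\nu_N$ converges weakly to a probability measure $\nu$ supported on the minimum points of $\Psi(x,\cdot)$.

\medskip

\noindent\underline{Case 1}.\ $\nu$ is not a point mass. Since $\nabla\omega$ is injective, $Q_N$ converges to a nonzero matrix. By (\ref{H1}), $\lambda_1(\nabla^2z_N(x_N))\to-\infty$, while all eigenvalues are at most $R/\eta$. So both inequalities (\ref{z2}) hold at $x_N$ for large $N$, a contradiction.

\medskip

\noindent\underline{Case 2}.\ $\nu$ is the point mass at some $y\in B_R$. By (\ref{H1}) and (\ref{H2}),
$$
\nabla^2z_N(x_N)\le\nabla^2\omega(x-y)+o(1)I,\qquad
\nabla^2z_N(x_N)\le\nabla^2w(y)+o(1)I.
$$
Since $P_k(\nabla^2w(y))\le1$, the first inequality in (\ref{z2}) holds at $x_N$ for large $N$. So it is the second which fails, and $d(x)\ge\epsilon$. Then either $|x-y|\ge\epsilon/2$ and (\ref{om}) applies, or $d(y)\ge\epsilon/2$ and $\lambda_1(\nabla^2w(y))\le0$. In both cases $\lambda_1(\nabla^2z_N(x_N))<\epsilon$ for large $N$, again a contradiction. \eop

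By the Arzel\`a--Ascoli theorem, functions $z^{(j)}$ given by Lemma \ref{lem32}, for some sequence $\epsilon_j\to0$, converge uniformly on $\overline B_r$. From now on $z$ denotes the limit. It is $R$-Lipschitz,
\begin{equation}
\min_{\overline B_r}z\le-c,\qquad z\ge-c/2\ \ \mbox{on}\ \partial B_r,
\label{z3}
\end{equation}
and $P_k(\nabla^2z)\le2$ in $B_r$ in the viscosity sense, by stability under uniform limits. Fix $\delta\in(0,1)$ with $\delta(1+R^2)<c/2$, and consider the open set
$$
\mathcal U:=\{M\in\Sn\ |\ P_k(M)<3,\ \lambda_1(M)<\delta\}.
$$

\begin{lem}
There is a Lipschitz function $\tilde z$ on $\overline B_r$, smooth in $B_r\setminus K$, such that $z-\delta\le\tilde z\le z$, $\tilde z=z$ on $K$, and $\nabla^2\tilde z\in\mathcal U$ in $B_r\setminus K$.
\label{lem33}
\end{lem}

\noindent{\bf Proof.}\ We glue the functions $z^{(j)}$ by a regularized minimum. Since $\mathcal U$ need not be convex, we arrange that the graphs cross transversally.

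Let $t_i:=2^{1-i}R$. The compact sets $D_i:=\overline B_r\cap\{t_{i+1}\le d\le t_i\}$, $i\ge0$, cover $\overline B_r\setminus K$. Take $\beta_i\in C_c^\infty(\{t_{i+1}<d<t_{i-1}\})$ with $0\le\beta_i\le1$ and $\beta_i=1$ on $\{d=t_i\}$. Take $a_i>0$ decreasing to zero such that $a_i$, $a_i|\nabla\beta_i|$ and $a_i\|\nabla^2\beta_i\|$ are at most $\delta/(4n)$. Choose $j_i$ so large that
$$
\epsilon_{j_i}<\min\{t_{i+1},\delta/2\},\qquad|z^{(j_i)}-z|\le a_{i+1}/8\ \ \mbox{on}\ \overline B_r,
$$
and put
$$
\zeta_i:=z^{(j_i)}-s_i-a_i\beta_i,\qquad q_i:=\zeta_{i+1}-\zeta_i.
$$
Here the constants $s_i\in(a_{i+1}/8,a_{i+1}/4)$ are chosen successively, by Sard's theorem, so that $0$ is a regular value of every $q_i$. Then $\nabla^2\zeta_i$ and $\nabla^2\zeta_{i+1}$ lie in $\mathcal U$ on $D_i$, and
\begin{equation}
z-a_{i+1}/2\le\zeta_i+a_i\beta_i\le z\qquad\mbox{on}\ \overline B_r.
\label{zeta}
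\end{equation}
Consequently, in $D_i$,
\begin{equation}
q_i\ge a_i/2\ \ \mbox{where}\ d=t_i,\qquad q_i\le-a_{i+1}/2\ \ \mbox{where}\ d=t_{i+1}.
\label{cross}
\end{equation}

Let $\theta$ be a smooth convex function on $\R$ with $\theta(s)=\max\{s,0\}$ for $|s|\ge1$ and $\theta''>0$ on $(-1,1)$. For $0<\tau_i<a_{i+1}/2$, to be chosen, define
$$
\tilde z:=\zeta_{i+1}-\tau_i\,\theta(q_i/\tau_i)\ \ \mbox{on}\ D_i,\qquad\tilde z:=z\ \ \mbox{on}\ K.
$$
By (\ref{cross}), $\tilde z=\zeta_i$ near $\{d=t_i\}$, so $\tilde z$ is well defined and smooth off $K$. Since $0\le\theta(s)-\max\{s,0\}\le1$, (\ref{zeta}) gives $z-2a_i\le\tilde z\le z$ on $D_i$. In particular $\tilde z$ is continuous. Also $0\le\theta'\le1$, so $|\nabla\tilde z|\le R+1$ off $K$. Splitting a segment at its first and last points in $K$, we see that $\tilde z$ is Lipschitz.

On $D_i$, with $\theta'$ and $\theta''$ evaluated at $q_i/\tau_i$,
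$$
\nabla^2\tilde z=\big[\theta'\,\nabla^2\zeta_i+(1-\theta')\nabla^2\zeta_{i+1}\big]
-\tau_i^{-1}\theta''\,\nabla q_i\otimes\nabla q_i.
$$
By compactness there is $\gamma>0$, independent of $\tau_i$, such that the bracket lies in $\mathcal U$ when $\theta'\notin[\gamma,1-\gamma]$. At such points $\nabla^2\tilde z\in\mathcal U$, since the last term only lowers the eigenvalues. At the remaining points $\theta''$ has a positive lower bound independent of $\tau_i$. There $|q_i|\le\tau_i$, so for small $\tau_i$ the same is true of $|\nabla q_i|$. Hence $\lambda_1(\nabla^2\tilde z)\to-\infty$ uniformly at these points as $\tau_i\to0$, while $\lambda_n(\nabla^2\tilde z)$ stays bounded above. Thus $\nabla^2\tilde z\in\mathcal U$ on all of $D_i$ if $\tau_i$ is small. \eop

\noindent{\bf Proof of Theorem \ref{thm3}.}\ Let $W:=\tilde z-\delta|x|^2$. By (\ref{z3}) and the choice of $\delta$, $W>-c\ge\min W$ on $\partial B_r$. Since $\lambda_1(\nabla^2W)<-\delta$ in $B_r\setminus K$, the minimum of $W$ over $\overline B_r$ is attained only on $K$.

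A function which touches $\tilde z$ at a point of $K$ also touches $z$ there. Hence $P_k(\nabla^2W)\le3$ in the viscosity sense in all of $B_r$. With $\Lambda:=n/\delta$, put
$$
v:=-\tfrac32\Lambda|x|^2,\qquad u:=v+\Lambda(W-\min W).
$$
Then $P_k(\nabla^2u)\le3\Lambda-3k\Lambda\le0$ in $B_r\supset\Omega$ in the viscosity sense, and $\min_K(u-v)=0$. Off $K$ we have $u>v$ and $\lambda_1(\nabla^2u)<-3\Lambda-n$, so
$$
\tr e^{-\nabla^2u}>e^{3\Lambda+n}>ne^{3\Lambda}=\tr e^{-\nabla^2v}.
$$
\eop

\section{Proof of Theorem \ref{thm4}}

For $k=n$ all the conditions say that $|E|=0$. So let $k<n$, and write $x=(x',x'')\in\R^k\times\R^{n-k}$ and $J=(J',J'')$. By (\ref{steiner}), the class of $k$-null sets is invariant under orthogonal transformations.

\medskip

\noindent{\bf Proof of (a) and (c).}\ Suppose that $E$ is not $k$-null, so that (\ref{rank}) fails for some convex $g$ and compact $K\subset E$. A nonnegative matrix of rank at least $k$ has a positive principal minor of order $k$. After permuting the coordinates, we therefore have
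$$
\det(\partial J'/\partial y')>0
$$
on a Borel set $A\subset J^{-1}(K)$ with $|A|>0$.

By Fubini's theorem, some slice $\{y'\ |\ (y',y'')\in A\}$ has positive measure. On a subset of this slice of positive measure, the Lipschitz map $J(\cdot,y'')$ and its derivative agree with a $C^1$ map and its derivative; see 3.1.16 in \cite{F}. Near a density point of that subset the $C^1$ map is an embedding, and its image meets $K$ in positive $\HH^k$ measure. This proves (a).

Now assume that $E$ has $\sigma$-finite $\HH^k$ measure. Then $K^s:=\{x\in K\ |\ x'=s\}$ is countable for almost every $s\in\R^k$; see 2.10.25 in \cite{F}. By the coarea formula for $J'$,
$$
\HH^{n-k}(A\cap\{J'=s\})>0
$$
for $s$ in a set of positive measure. By (\ref{prox}),
$$
A\cap\{J'=s\}\subset\bigcup_{x\in K^s}(x+\partial g(x)).
$$
Hence, for $s$ in a set of positive measure, $K^s$ contains a point of
$$
S:=\{x\ |\ \dim\partial g(x)\ge n-k\}.
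$$
It follows that $\HH^k(K\cap S)>0$. Alberti's theorem \cite{A} states that, for any convex $g$, the set $S$ is covered up to $\HH^k$ measure zero by countably many $k$-dimensional submanifolds of class $C^2$. One of them meets $K$ in positive measure, which proves (c). \eop

\noindent{\bf Proof of (b).}\ Suppose that $\HH^k(E\cap\Sigma)>0$ for some $\Sigma$ of class $C^2$. After a rotation, $E$ contains $K=\{(x',h(x'))\ |\ x'\in K'\}$, where $h\in C_c^2(\R^k,\R^{n-k})$ and $K'\subset\R^k$ is compact, of positive measure. For a large constant $C$ the functions
$$
g_q(x):=q\cdot(x''-h(x'))+C|x|^2,\qquad q\in\R^{n-k},\ |q|\le1,
$$
are convex. They all agree on $K$, so $g:=\max_qg_q$ satisfies $\nabla g_q(x)\in\partial g(x)$ for $x\in K$. The set on the left of (\ref{steiner}) thus contains the image of $K'\times\{|q|\le1\}$ under the $C^1$ map
$$
(x',q)\mapsto(1+2Ct)(x',h(x'))+t(-Dh(x')^Tq,\ q).
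$$
This map is injective there, by (\ref{inj}) in Appendix A. Its Jacobian is
$$
t^{n-k}\big(\det(I+Dh\,Dh^T)+O(t)\big)\ge\tfrac12t^{n-k}
$$
for small $t$. Hence $\mu_j[g](K)>0$ for some $j\le n-k$. By Lemma \ref{lemA}, $E$ is not $k$-null. \eop

\section{Proof of Theorem \ref{thm5}}

Both examples are built from a function
$$
f(t):=-\sum_{j\ge1}\frac{b_j}{N_j}\cos(N_jt),\qquad f'(t)=\sum_{j\ge1}b_j\sin(N_jt),
$$
where $b_j>0$, $N_j\ge1$, and
\begin{equation}
b_{j+1}\le b_j/10,\qquad100\sum_{i<j}b_iN_i\le b_jN_j.
\label{lac}
\end{equation}

\begin{lem}
Let $0<\alpha\le1$, and assume (\ref{lac}) and $b_jN_j^\alpha\to\infty$. Let $Z\subset\R$ be a closed set of measure zero. Then
$$
X:=\{x\in\R^n\ |\ x_2-f(x_1)\in Z,\ \ x_i=0\ \mbox{for}\ i\ge k+2\}
$$
meets every $k$-dimensional submanifold of class $C^{1,\alpha}$ in $\HH^k$ measure zero.
\label{lem51}
\end{lem}

\noindent{\bf Proof.}\ We first check that $f'$ is not $\alpha$-H\"older on any set $A\subset\R$ of positive measure. Let $t_0$ be a density point of $A$. For large $j$, the interval $[t_0,t_0+2\pi/N_j]$ contains points $s,t\in A$ with $\sin(N_js)\ge\frac12$ and $\sin(N_jt)\le-\frac12$. By (\ref{lac}),
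$$
f'(s)-f'(t)\ge b_j-\frac29b_j-\frac{2\pi}{100}b_j\ge\frac{b_j}2,
$$
while $|s-t|^\alpha\le(2\pi/N_j)^\alpha=o(b_j)$.

Suppose that $\gamma$ is a $C^{1,\alpha}$ immersion of an open subset of $\R^k$ such that $\gamma^{-1}(X)$ has positive measure. The gradient of a real $C^1$ function vanishes almost everywhere on the preimage of a set of measure zero. So, almost everywhere on $\gamma^{-1}(X)$,
$$
\nabla\gamma_2=f'(\gamma_1)\nabla\gamma_1,\qquad\nabla\gamma_i=0\ \ \mbox{for}\ i\ge k+2.
$$
At these points the gradients of the $k$ remaining components $\gamma_1,\gamma_3,\dots,\gamma_{k+1}$ are independent. Near a density point we may therefore use $x_1,x_3,\dots,x_{k+1}$ as parameters. Then $f'(x_1)$ agrees with the $\alpha$-H\"older function $\partial_1\gamma_2$ on a set of positive measure. By Fubini's theorem, this contradicts the first paragraph. \eop

\noindent{\bf Proof of (a).}\ Take $b_j=200^{-j^2}$, $N_j=200^{j^2+j}$ and $Z=\{0\}$. Then (\ref{lac}) holds. For every $\alpha<1$ we have $\sum b_jN_j^\alpha<\infty$, so $X$ is a $k$-dimensional submanifold of class $C^{1,\alpha}$. Since $b_jN_j\to\infty$, Lemma \ref{lem51} applies with $\alpha=1$, and $X$ is $k$-null by Theorem \ref{thm4}(c). \eop

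\noindent{\bf Proof of (b).}\ We first work in $\R^2$. We alternately bend a family of curves and concentrate the Laplacian of a convex function on thin strips along them.

Let $\rho\ge0$ be a smooth function on $\R$, of period $1$ and mean $1$, which vanishes where $\dist(s,\mathbb Z)\ge\frac18$. Let $\Theta$ be periodic with $\Theta''=\rho-1$. Write $f_j$ for the $j$-th partial sum of $f$, with $f_0=0$, and let $\phi_j(x):=x_2-f_j(x_1)$. We choose inductively numbers $b_j,N_j,\epsilon_j$, smooth functions $g_j$, and nonnegative $a_j\in C_c^\infty(\R^2)$, such that
\begin{equation}
\nabla^2g_j\ge a_j\nabla\phi_j\otimes\nabla\phi_j+2^{-j}I,\qquad\int a_j\,dx>1.
\label{ind}
\end{equation}
Start with $b_0=\epsilon_0=1$, $g_0=|x|^2$, and any $a_0$ with $0\le a_0\le1$ and $\int a_0\,dx>1$.

At step $j\ge1$, note that $|\nabla\phi_j-\nabla\phi_{j-1}|\le b_j$ whatever $N_j$ is. So we can first fix $b_j\le\frac1{10}\min\{b_{j-1},\epsilon_{j-1}\}$ so small that
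$$
a_{j-1}\|\nabla\phi_j\otimes\nabla\phi_j-\nabla\phi_{j-1}\otimes\nabla\phi_{j-1}\|\le2^{-j-1}
$$
for every $N_j$. Next fix $N_j\ge b_j^{-j}$ satisfying (\ref{lac}). Put
$$
g_j:=g_{j-1}+\epsilon_j^2\,a_{j-1}\Theta(\phi_j/\epsilon_j),\qquad
a_j:=a_{j-1}\,\rho(\phi_j/\epsilon_j).
$$
As $\epsilon_j\to0$ we have, uniformly in $\R^2$,
$$
\nabla^2g_j=\nabla^2g_{j-1}+(a_j-a_{j-1})\nabla\phi_j\otimes\nabla\phi_j+O(\epsilon_j).
$$
Integrating first in $x_2$, we also have $\int a_j\,dx\to\int a_{j-1}\,dx$. Hence we can fix $\epsilon_j\le2^{-j}$ so that (\ref{ind}) holds and $|g_j-g_{j-1}|\le2^{-j}$.

The $g_j$ converge uniformly to a convex function $g$, and the compact sets $\supp a_j$ decrease to a compact set $K_0$. Since $|\nabla\phi_i|\ge1$, (\ref{ind}) gives
$$
\mu_1[g_i](\supp a_j)=\int_{\supp a_j}\Delta g_i\,dx\ge\int a_i\,dx>1\qquad\mbox{for}\ i\ge j.
$$
By weak convergence, $\mu_1[g](\supp a_j)\ge1$ for all $j$, and therefore $\mu_1[g](K_0)\ge1$.

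For $j\ge1$ we have $|f-f_j|\le\sum_{i>j}b_i\le\epsilon_j/9$, and $\dist(\phi_j/\epsilon_j,\mathbb Z)\le\frac18$ on $\supp a_j$. So for $x\in K_0$ the number $x_2-f(x_1)$ lies in
$$
Z:=\{s\in\R\ |\ \dist(s/\epsilon_j,\mathbb Z)\le\tfrac14\ \ \forall\ j\ge1\}.
$$
This closed set fills at most half of any interval of length $\epsilon_j$. It has no density point, and so has measure zero.

Finally let
$$
K:=K_0\times[0,1]^{k-1}\times\{0\}\subset\R^2\times\R^{k-1}\times\R^{n-k-1}.
$$
Then $K\subset X$. Since $b_jN_j^\alpha\ge b_j^{1-\alpha j}\to\infty$, Lemma \ref{lem51} applies for every $0<\alpha\le1$. For the convex function $\tilde g(x):=g(x_1,x_2)+\sum_{i\ge k+2}|x_i|$, the set on the left of (\ref{steiner}) is a product, of measure $(2t)^{n-k-1}\sum_{j=0}^2t^j\mu_j[g](K_0)$. Hence
$$
\mu_{n-k}[\tilde g](K)=2^{n-k-1}\mu_1[g](K_0)>0,
$$
and $K$ is not $k$-null. \eop

\section{Appendix A}

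Let $g$ be convex, $p\in\partial g(x)$, $\bar p\in\partial g(\bar x)$, and $t>0$. Since $(p-\bar p)\cdot(x-\bar x)\ge0$,
\begin{equation}
x+tp=\bar x+t\bar p\quad\mbox{implies}\quad x=\bar x,\ p=\bar p.
\label{inj}
\end{equation}

\begin{lem}
For $1\le k\le n$ and a compact set $K\subset\R^n$, the following are equivalent.

\noindent (1) $\mu_{n-k}[g](K)=0$ for every convex $g$.

\noindent (2) $\mu_j[g](K)=0$ for every convex $g$ and all $0\le j\le n-k$.

\noindent (3) Condition (\ref{rank}) holds for every convex $g$.
\label{lemA}
\end{lem}

\noindent{\bf Proof.}\ For $M\ge0$ we have $\sigma_{n-k}(M+I)\ge\sum_{j\le n-k}\sigma_j(M)$. Mollifying $g$ and passing to the limit,
$$
\mu_{n-k}\big[g+\tfrac12|x|^2\big]\ge\sum_{j\le n-k}\mu_j[g].
$$
So the first two statements are equivalent.

By (\ref{prox}), the set on the left of (\ref{steiner}) is the image of the compact set $J^{-1}(K)$ under the Lipschitz map $y\mapsto J(y)+t(y-J(y))$. This map is injective by (\ref{inj}). If $\kappa_i(y)\in[0,1]$ are the eigenvalues of $DJ(y)$, the area formula gives
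$$
\sum_{j=0}^nt^j\mu_j[g](K)=\int_{J^{-1}(K)}\prod_{i=1}^n\big(\kappa_i+t(1-\kappa_i)\big)\,dy,\qquad t>0.
$$
The integrand is a polynomial in $t$ with nonnegative coefficients, and its lowest term has degree $n-\rank DJ(y)$. Comparing coefficients shows that the last two statements are equivalent. \eop

\section{Appendix B}

The following strong maximum principle is due to Caffarelli, Li and Nirenberg; see section 3 of \cite{CLN3}. We include a short proof by Hopf's barrier.

\begin{lem}
Let $F$ satisfy (\ref{ell}), and let $v\in C^2(\Omega)$, $u\in LSC(\Omega)$ and $u\ge v$. If $F[u]\ge F[v]$ in $\Omega$ in the viscosity sense, then either $u>v$ in $\Omega$ or $u\equiv v$.
\label{lemB}
\end{lem}

\noindent{\bf Proof.}\ The set $\{u=v\}$ is relatively closed. If it is neither empty nor $\Omega$, some ball $\overline B_\rho(a)\subset\Omega$ meets it at exactly one point $x_0$, with $|x_0-a|=\rho$. Let $D\subset\Omega\setminus\{a\}$ be a closed ball centered at $x_0$, and let
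$$
h(x):=e^{-\alpha|x-a|^2}-e^{-\alpha\rho^2}.
$$
Evaluate the derivatives of $F$ at $(x,v,\nabla v,\nabla^2v)$. By (\ref{ell}), for a fixed large $\alpha$ and some $c>0$,
$$
F_{M_{ij}}\partial_{ij}h+F_{p_i}\partial_ih+|F_s|\,e^{-\alpha|x-a|^2}\le-c\qquad\mbox{on}\ D.
$$
For small $\epsilon>0$, the function $u-v-\epsilon h$ is positive on $\partial D$ and vanishes at $x_0$. So its minimum $m\le0$ over $D$ is attained at an interior point $x_\epsilon$, and $\varphi:=v+\epsilon h+m$ touches $u$ there. At $x_\epsilon$ we have $0\le\varphi-v\le\epsilon e^{-\alpha|x_\epsilon-a|^2}$, and therefore
$$
F[\varphi](x_\epsilon)-F[v](x_\epsilon)\le-c\epsilon+o(\epsilon)<0
$$
for small $\epsilon$. This contradicts the viscosity inequality. \eop

\end{document}
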